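\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Forb}{Forb}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{\bf Forbidding an oriented star: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Aboulker, Bang-Jensen, Bousquet, Charbit, Havet, Maffray and
Zamora states that, for each oriented star $S$, the oriented graphs with no
transitive triangle and no induced $S$ have bounded chromatic number. We give a
self-contained proof of about one page, based on a single exchange argument. It
shows that $63k^6$ colours suffice when the centre of $S$ has in-degree and
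out-degree at most $k$. A short induction then gives the stronger theorem of
Chudnovsky, Scott and Seymour that forbidding $S$ alone defines a
$\chi$-bounded class.
\end{abstract}

\section{Introduction}

Which induced subgraphs are unavoidable when the chromatic number is large and
the clique number is small? Erd\H{o}s~\cite{Erd59} showed that chromatic number
and girth can be large simultaneously, so only forests can have this property.
Write $\Forb(H)$ for the class of graphs with no induced copy of $H$, and call
a class \emph{$\chi$-bounded} if the chromatic number of its members is bounded
by a function of their clique number.

\begin{conjecture}[Gy\'arf\'as~\cite{Gya75} and Sumner~\cite{Sum81}]
If $H$ is a forest, then $\Forb(H)$ is $\chi$-bounded.
\end{conjecture}

For stars this is a consequence of Ramsey's Theorem. The problem is harder for
oriented graphs, when only one orientation of the star is excluded, because
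degrees are then no longer bounded in terms of the clique number.

\subsection{Oriented stars}

From now on, $\Forb(F_1,\dots,F_p)$ is the class of oriented graphs in which
none of $F_1,\dots,F_p$ is an induced subdigraph. We write $TT_t$ for the
transitive tournament on $t$ vertices, $\vec C_3$ for the directed triangle,
and $S_{k,\ell}$ for the star with $k$ arcs entering the centre and $\ell$ arcs
leaving it.

Let $S$ be an oriented star. The $\chi$-boundedness of $\Forb(\vec C_3,S)$ is
due to Kierstead and R\"odl~\cite{KiRo96}. The main theorem of~\cite{ABB}
concerns the other triangle.

\begin{theorem}[Aboulker et al.~\cite{ABB}]\label{thm:main}
If $S$ is an oriented star, then $\Forb(TT_3,S)$ has bounded chromatic number.
\end{theorem}

The following strengthening, asked for in~\cite{KiRo96} and conjectured
in~\cite{ABB}, was obtained soon afterwards.

\begin{theorem}[Chudnovsky, Scott and Seymour~\cite{CSS}]\label{thm:CSS}
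If $S$ is an oriented star, then $\Forb(S)$ is $\chi$-bounded.
\end{theorem}

We know of two earlier proofs of Theorem~\ref{thm:main}. The one in~\cite{ABB}
passes to colourings with no monochromatic triangle and takes an extremal pair
of stable sets in a critical counterexample. This pair is then enlarged through
a long sequence of density estimates, which rest on a hypergraph counting
lemma. A shorter proof is contained in~\cite[Section~3]{CSS}. There the digraph
is split into two ``orderable'' parts and a ``robust'' part. The orderable
parts are divided into acyclic sets, which are coloured by a separate argument.
If the robust part is non-empty, three applications of the bipartite Ramsey
theorem produce a large blow-up of $\vec C_3$ in it, and a further lemma shows
that this contradicts robustness.

\subsection{An exchange argument}

Our proof needs none of these reductions, no density estimate and no Ramsey
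theorem. We choose one vertex set $U$ maximizing $2k^2|U|-e(U)$, where $e(U)$
is the number of arcs with both ends in $U$. Then $U$ induces a digraph of
bounded degree, and the other vertices split into a part of bounded out-degree
and a part of bounded in-degree. This gives the following.

\begin{theorem}\label{thm:bound}
If $k\ge1$ and $D\in\Forb(TT_3,S_{k,k})$, then $\chi(D)\le 63k^6$.
\end{theorem}

Every oriented star is an induced subdigraph of some $S_{k,k}$, so
Theorem~\ref{thm:bound} implies Theorem~\ref{thm:main}. We have not seen a
polynomial bound stated before; the constant implicit in~\cite{ABB} exceeds
$(2k)^k$. The proof is in Subsections~\ref{sub:tool} and~\ref{sub:TT3}. In
Subsection~\ref{sub:TTt} we derive Theorem~\ref{thm:CSS} from the same lemma.

Some ingredients are borrowed. Favaron~\cite{Fav85} maximized a function of the
form $d|U|-e(U)$ to find a set that induces small degrees and contains many
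neighbours of every other vertex. The notion of a spread digraph is
from~\cite{CSS}, and the property already appears in~\cite{ABB}. The lemma on
robust digraphs in~\cite{CSS} applies this property twice in succession to
confine neighbourhoods, as we do. Colouring an auxiliary digraph of bounded
out-degree to destroy cliques with a source, as in Subsection~\ref{sub:TTt}, is
also done in~\cite{CSS}. The new step is the exchange in
Lemma~\ref{lem:exchange}~(iii).

\section{Definitions and useful facts}

All digraphs are finite oriented graphs. Neighbours, degrees, distances, stable
sets and colourings refer to the underlying graph. A vertex $u$
\emph{dominates} $v$ if $uv$ is an arc. The out- and in-neighbourhoods of $v$
are $N^+(v)$ and $N^-(v)$, and $D[X]$ is the subdigraph induced by $X$. Parts
of a partition may be empty. \emph{Directional duality} means reversing all
arcs.

An oriented graph is \emph{$k$-spread} if, for each vertex $v$, there is an
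arc (in some direction) between any $k$-subset of $N^-(v)$ and any $k$-subset
of $N^+(v)$. This property is preserved by reversing all arcs and by taking
induced subdigraphs. We use it in the following form.

\begin{itemize}
\item[$(*)$] \emph{If a set $Z$ contains $k$ in-neighbours (resp.\
out-neighbours) of $v$, then at most $k-1$ out-neighbours (resp.\
in-neighbours) of $v$ have no neighbour in $Z$.}
\end{itemize}

We also need a standard fact.

\begin{proposition}\label{prop:greedy}
Let $r$ be a positive integer. If all out-degrees of $D$ are less than $r$,
then $\chi(D)\le 2r$.
\end{proposition}

\begin{proof}
Every non-empty subdigraph has average degree less than $2r$, and hence a
vertex of degree less than $2r$. Delete such a vertex, colour the rest by
induction, and give it a colour not used on its neighbours.
\end{proof}

\section{Forbidding an Oriented Star}

\subsection{The exchange lemma}\label{sub:tool}

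\begin{lemma}\label{lem:exchange}
Let $k\ge1$ and $m\ge 2k-1$ be integers, and let $D$ be $k$-spread. Then $V(D)$
has a partition $(U,X,Y)$ with the following properties.
\begin{itemize}
\item[(i)] Every vertex of $U$ has at most $2m$ neighbours in $U$.
\item[(ii)] Every vertex of $X$ (resp.\ $Y$) has at least $m$ in-neighbours
(resp.\ out-neighbours) in $U$.
\item[(iii)] Let $A$ be an $m$-subset of $U$, and let $W$ be a stable subset of
$X$ (resp.\ $Y$) in which every vertex has at least $k$ out-neighbours (resp.\
in-neighbours) in $A$. Then $|W|\le 14m^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $U\subseteq V(D)$ maximizing
\[ f(U)=2m|U|-e(U). \]
Deleting a vertex from $U$ does not increase $f$, which gives (i). Adding a
vertex does not increase $f$ either, so every vertex outside $U$ has at least
$2m$ neighbours in $U$. Put such a vertex in $X$ if at least $m$ of these are
in-neighbours, and in $Y$ otherwise. Then (ii) holds.

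We prove (iii) for $W\subseteq X$; the other case is its directional dual. For
$i=1,2$, let $Z_i$ be the set of vertices at distance at most $i$ from $A$ in
$D[U]$. By (i),
\[ |Z_2|\le m+2m^2+4m^3\le 7m^3. \]
Let $w\in W$. Since $A$ contains $k$ out-neighbours of $w$, by $(*)$ at most
$k-1$ in-neighbours of $w$ lie in $U\setminus Z_1$. By (ii), $Z_1$ therefore
contains at least $m-k+1\ge k$ in-neighbours of $w$. By $(*)$ again, at most
$k-1$ out-neighbours of $w$ lie in $U\setminus Z_2$. Altogether, $w$ has at
most $2k-2\le m$ neighbours in $U\setminus Z_2$.

Now exchange $Z_2$ for $W$. Removing $Z_2$ from $U$ lowers $f$ by at most
$2m|Z_2|$. As $W$ is stable, adding $W$ afterwards raises $f$ by at least
$(2m-m)|W|$. The choice of $U$ gives $m|W|\le 2m|Z_2|$, so $|W|\le 14m^3$.
\end{proof}

\subsection{Forbidding $TT_3$ and $S_{k,k}$}\label{sub:TT3}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
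As $D$ has no $TT_3$, for every vertex $v$ the sets $N^+(v)$ and $N^-(v)$ are
stable, and all arcs between them go from $N^+(v)$ to $N^-(v)$. As $D$ has no
induced $S_{k,k}$, it follows that $D$ is $k$-spread. Let $(U,X,Y)$ be given by
Lemma~\ref{lem:exchange} with $m=k^2\ge 2k-1$.

Let $v\in X$. By (ii), there is a set $A\subseteq U\cap N^-(v)$ of size $k^2$.
Split it into $k$ blocks of size $k$, and let $W$ be the set of vertices of
$X\cap N^+(v)$ that have a neighbour in every block. By $(*)$, applied to each
block, $W$ contains all but at most $k(k-1)$ vertices of $X\cap N^+(v)$. Since
$W\subseteq N^+(v)$ and $A\subseteq N^-(v)$, the set $W$ is stable and each of
its vertices has at least $k$ \emph{out}-neighbours in $A$. So $|W|\le 14k^6$
by (iii).

Hence all out-degrees of $D[X]$ are at most $14k^6+k(k-1)<15k^6$, and
$\chi(D[X])\le 30k^6$ by Proposition~\ref{prop:greedy}. By directional duality,
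$\chi(D[Y])\le 30k^6$. Finally $\chi(D[U])\le 2k^2+1\le 3k^6$ by (i). Thus
$\chi(D)\le 63k^6$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Forbidding a larger transitive tournament}\label{sub:TTt}

When transitive triangles are allowed, an out-neighbour of $v$ may be dominated
by almost all of $A$. We do not bound the number of such out-neighbours.
Instead, we use them to extend a transitive tournament.

\begin{theorem}\label{thm:spread}
For all integers $k\ge1$ and $t\ge2$, there is an integer $c(k,t)$ such that
every $k$-spread oriented graph with no $TT_t$ is $c(k,t)$-colourable.
\end{theorem}

\begin{proof}
We use induction on $t$, starting with $c(k,2)=1$. Suppose that $c=c(k,t)$
exists, and let $D$ be $k$-spread with no $TT_{t+1}$. Let $(U,X,Y)$ be given by
Lemma~\ref{lem:exchange} with $m=2kt$. For each $v\in X$, fix an $m$-subset
$A_v$ of $U\cap N^-(v)$. Call an arc $vw$ of $D[X]$ \emph{bad} if $A_v$
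contains $k$ out-neighbours of $w$ or $k$ non-neighbours of $w$.

We count the bad arcs leaving a vertex $v\in X$. The set $N^+(v)$ contains no
$TT_t$, so it is the union of $c$ stable sets. By (iii), at most $14m^3c$
vertices of $X\cap N^+(v)$ have $k$ out-neighbours in $A_v$. By $(*)$, applied
to each $k$-subset of $A_v$, at most $(k-1)\binom mk$ vertices of $N^+(v)$ have
$k$ non-neighbours in $A_v$. So fewer than $r=14m^3c+k\binom mk$ bad arcs leave
$v$. By Proposition~\ref{prop:greedy}, applied to the digraph of bad arcs, $X$
can be partitioned into $2r$ sets, none of which contains both ends of a bad
arc.

Suppose that one of these sets contains a copy $T$ of $TT_t$, with source $v$.
For every other vertex $w$ of $T$, the arc $vw$ is not bad, so all but at most
$2k-2$ vertices of $A_v$ dominate $w$. Since $(t-1)(2k-2)<m$, some vertex of
$A_v$ dominates all of $T$. This yields a $TT_{t+1}$, a contradiction.

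Each of the $2r$ sets is therefore $c$-colourable, and $\chi(D[X])\le 2rc$. By
directional duality the same holds for $Y$. By (i), we may take
$c(k,t+1)=4rc+2m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CSS}]
We may assume that $S=S_{k,k}$ with $k\ge1$. Let $D\in\Forb(S)$ have clique
number $\omega\ge1$. By Ramsey's Theorem~\cite{Ram30}, there is an integer
$\lambda$, depending only on $k$ and $\omega$, such that every graph on
$\lambda$ vertices has a clique of size $\omega+1$ or a stable set of size $k$.
So any $\lambda$ vertices of $D$ include a stable set of size $k$. As $D$ has
no induced $S_{k,k}$, it is $\lambda$-spread. It has no $TT_{\omega+1}$, so
$\chi(D)\le c(\lambda,\omega+1)$ by Theorem~\ref{thm:spread}.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:bound} partitions every member of
$\Forb(TT_3,S_{k,k})$ into three induced subdigraphs of degeneracy $O(k^6)$.
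Two parts of bounded degeneracy do not suffice, even for $k=1$. Indeed, replace
each vertex of $\vec C_3$ by a stable set of size $2n$. The resulting digraph
is in $\Forb(TT_3,S_{1,1})$. In any partition into two parts, some part
contains at least $n$ vertices from each of two of the stable sets, and hence
an orientation of $K_{n,n}$.

We made no effort to optimize the exponent in Theorem~\ref{thm:bound}, and it
would be interesting to know whether $O(k)$ colours are enough. Our proof of
Theorem~\ref{thm:CSS} does not give a bound polynomial in the clique number,
and we do not know whether such a bound holds.

\begin{thebibliography}{9}

\bibitem{ABB}
P.~Aboulker, J.~Bang-Jensen, N.~Bousquet, P.~Charbit, F.~Havet, F.~Maffray and
J.~Zamora. $\chi$-bounded families of oriented graphs.
\emph{J. Graph Theory} 89 (2018), 304--326. arXiv:1605.07411.

\bibitem{CSS}
M.~Chudnovsky, A.~Scott and P.~Seymour. Induced subgraphs of graphs with large
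chromatic number. XI. Orientations.
\emph{European J. Combin.} 76 (2019), 53--61. arXiv:1711.07679.

\bibitem{Erd59}
P.~Erd\H{o}s. Graph theory and probability.
\emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Fav85}
O.~Favaron. On a conjecture of Fink and Jacobson concerning $k$-domination and
$k$-dependence. \emph{J. Combin. Theory Ser. B} 39 (1985), 101--102.

\bibitem{Gya75}
A.~Gy\'arf\'as. On Ramsey covering-numbers. In \emph{Infinite and Finite Sets},
Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 801--816.

\bibitem{KiRo96}
H.~A.~Kierstead and V.~R\"odl. Applications of hypergraph coloring to coloring
graphs not inducing certain trees. \emph{Discrete Math.} 150 (1996), 187--193.

\bibitem{Ram30}
F.~P.~Ramsey. On a problem of formal logic.
\emph{Proc. London Math. Soc.} 30 (1930), 264--286.

\bibitem{Sum81}
D.~P.~Sumner. Subtrees of a graph and chromatic number. In \emph{The Theory and
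Applications of Graphs}, Wiley, 1981, 557--576.

\end{thebibliography}
\end{document}
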